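\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark*}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\fpa}[1]{\left\lVert #1 \right\rVert}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give short proofs of Konieczny's theorems on sets of the form $\cA=\{n\in\NN : \fpa{\al n^d}\le\e(n)\}$. For $d=2$, irrational $\al$ and slowly decaying $\e$, the set $\cA$ is a basis of order $3$ and $\cA+\cA$ has density $1$. It is a basis of order $2$ for uncountably many $\al$, but only for a null set of them. For $d\ge3$ it is a basis of order $2$ for almost all $\al$. The proofs need neither ergodic theory nor a quantitative equidistribution theorem.
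\end{abstract}

\title[Sets of recurrence as bases: short proofs]{Sets of recurrence as additive bases:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Write $\NN=\{0,1,2,\dots\}$ and $[N]=\{1,\dots,N\}$, and let $\fpa{t}$ be the distance from $t$ to $\ZZ$. For a real polynomial $p$ and a positive function $\e$, consider
$$\cA=\{n\in\NN : \fpa{p(n)}\le\e(n)\}.$$
We call $\cA$ a \emph{basis of order $k$} if the $k$-fold sumset $k\cA$ omits only finitely many elements of $\NN$, and an \emph{almost basis of order $k$} if $k\cA$ has asymptotic density $1$.

Erd\H{o}s asked whether $p(n)=\sqrt2\,n^2$ and $\e(n)=1/\log n$ give a basis of order $2$. Konieczny \cite{K} showed that they do not, and proved the following general result.

\begin{theoremA}
Let $\al$ be irrational and $p(n)=\al n^2$. There is a decreasing function $\e_\al(n)\to0$ for which the following hold.
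\begin{enumerate}[label=\textbf{A\arabic*.}]
\item If $\e\ge\e_\al$, then $\cA$ is an almost basis of order $2$.
\item For uncountably many $\al$, the set $\cA$ is a basis of order $2$ whenever $\e\ge\e_\al$.
\item If $\e\ge\e_\al$, then $\cA$ is a basis of order $3$.
\item For almost all $\al$, and for all quadratic irrationals $\al$, there is no function $\e(n)\to0$ for which $\cA$ is a basis of order $2$.
\end{enumerate}
\end{theoremA}

As is reported in \cite{K}, Deshouillers, Erd\H{o}s and S\'ark\"ozy \cite{DES} had earlier obtained \textbf{A3} for the golden ratio, with $\e(n)$ of order $n^{-1/12}$.

The proof in \cite{K}, which is the only one we know of, uses the ergodicity of the Gauss map for \textbf{A4} and the quantitative equidistribution theorem of Green and Tao \cite{GT} for the other parts. Our purpose is to give a simpler one. It occupies Section \ref{sec:neg} and Sections \ref{sec:one}--\ref{sec:exc}, and rests on three observations.

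First, keeping track of a parity reduces \textbf{A4}, for generic $\al$, to the statement that $\liminf N\fpa{N\al-\frac12}=0$ over odd $N$. This follows directly from the Lebesgue density theorem.

Second, one can always move $n$ by a bounded amount so that $\al n^2$ becomes small modulo $1$ while a prescribed linear phase barely changes. This is a consequence of Weyl's theorem and compactness. It turns the two quadratic conditions for $N\in2\cA$ into one linear condition, which Dirichlet's theorem can handle.

Third, \textbf{A2} follows from one application of the fact that a non-zero integer has modulus at least $1$. No growth restriction on the partial quotients is needed.

Section \ref{sec:rates} is not needed for Theorem A. There we replace Weyl's theorem by the Cauchy--Schwarz inequality, and recover the upper bounds of \cite{K} for the number of integers outside $2\cA$.

In Section \ref{sec:hd} we also reprove the companion result of \cite{K} for higher degrees, together with its extension to affine families of polynomials. Here a fourth moment takes the place of equidistribution. It gives the explicit exponent below, where \cite{K} assumes $\e(n)=n^{-o(1)}$.

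\begin{theoremB}
Let $d\ge3$ and $p(n)=\al n^d$.
\begin{enumerate}[label=\textbf{B\arabic*.}]
\item For almost all $\al$, the set $\cA$ is a basis of order $2$ whenever $\e(n)\ge n^{-1/17}$ for all large $n$.
\item There is a closed uncountable set of irrationals $\al$ for which $\cA$ is not a basis of order $2$ whenever $\sup_n\e(n)<\frac14$.
\end{enumerate}
\end{theoremB}

Several ideas are retained from \cite{K}: the obstruction obtained by factoring a difference of squares, the use of Pell's equation, the description of the missing integers by rational approximations, the comparison of two missing integers, the use of divisibility of convergent denominators in \textbf{A2}, and the obstruction in \textbf{B2}. No result of \cite{K} is assumed. We do not revisit the supplementary results on constant $\e$ in \cite[\S1]{K}. The classical facts we need are stated in Appendix \ref{sec:app}.

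We write $\TT=\RR/\ZZ$ and $e(t)=e^{2\pi it}$, use $\EE$ for averages, and use $f\ll g$ for $f=O(g)$. In Sections \ref{sec:neg} and \ref{sec:pos} the number $\al$ is irrational and
$$\cA_\e=\{n\in\NN:\fpa{\al n^2}\le\e(n)\},$$
where $\e$ may be a constant. Changing the sign of $\al$ does not change this set.

\section{Obstructions to being a basis of order $2$}\label{sec:neg}

This section proves the negative part of Theorem A.

\begin{theorem*}[\textbf{A4}, restated]
Let $\al$ be a quadratic irrational, or lie outside a certain null set. If $\e(n)\to0$, then $\NN\setminus2\cA_\e$ is infinite.
\end{theorem*}

\subsection{A parity criterion}

The following sharpens a lemma of \cite[\S1.1]{K}, in which ``odd integer'' is replaced by ``integer''. The gain is that $\gamma=0$ is now allowed.

\begin{lemma}\label{lem:obst}
Let $k>0$ be even, and let $N_i\to\infty$ and $m_i$ be odd integers such that
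$$\gamma_i:=N_i(kN_i\al-m_i)\to\gamma\in(-1,1).$$
Suppose that $k\al n^2+\gamma$ is not an odd integer for any $n\in\NN$. If $\e(n)\to0$, then $N_i\notin2\cA_\e$ for all large $i$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $N_i=n_i+n_i'$ with $n_i\le n_i'$ in $\cA_\e$, and $n_i$ is either constant or tends to infinity. We have
$$k\al n_i'^2-k\al n_i^2=(n_i'-n_i)kN_i\al=(n_i'-n_i)m_i+(1-2n_i/N_i)\gamma_i .$$
The integer $(n_i'-n_i)m_i$ is odd. Also $k\al n_i'^2\to0\pmod 2$, because $k$ is even and $\e(n_i')\to0$. Therefore
$$k\al n_i^2+(1-2n_i/N_i)\gamma_i\to1\pmod 2.$$
If $n_i\to\infty$, then the first term tends to $0$ modulo $2$ and the second has modulus at most $\abs\gamma+o(1)$, which is impossible. If $n_i=n$ is constant, then $k\al n^2+\gamma$ is an odd integer, contrary to the hypothesis.
\end{proof}

\subsection{The quadratic case}

We start from one approximation lying between $\al$ and its conjugate, and propagate it by a unit. The last hypothesis of Lemma \ref{lem:obst} then holds because of a sign.

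\begin{proof}[Proof of \textbf{A4} for quadratic irrationals]
Let a prime denote conjugation. Changing the sign of $\al$ if necessary, assume that $\al>\al'$. Then $\al=(-b+\sqrt D)/2a$, where $a,b,c$ are integers, $a>0$ and $D=b^2-4ac$. Multiplication by $\sqrt D$ maps $\Lambda=\ZZ+\ZZ\al$ into itself, since $\sqrt D=2a\al+b$ and $\al\sqrt D=-b\al-2c$.

The multiples of $2\al$ are dense modulo $2$, so there are arbitrarily large even $k$ for which $m=\lfloor k\al\rfloor$ is odd. Fix one so large that $\xi=k\al-m$ satisfies $\xi'<0<\xi<1$. Take positive integers $x,y$ with $x^2-Dk^2y^2=1$ (Fact \ref{f:pell}), and put
$$u=(x-ky\sqrt D)^2\in1+2k\ZZ[\sqrt D].$$
Then $0<u<1$ and $u'=u^{-1}$. As $u^i\xi\in\xi+2k\Lambda$ for $i\ge1$, we can write $u^i\xi=kN_i\al-m_i$ with $N_i$ and $m_i$ odd. Subtracting the conjugate equation gives
$$N_i=\frac{u^i\xi-u^{-i}\xi'}{\xi-\xi'}\to\infty,\qquad
N_i(kN_i\al-m_i)\to\gamma:=\frac{-\xi\xi'}{\xi-\xi'}\in(0,1).$$
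Since $\xi\xi'$ is rational and $\xi-\xi'=k\sqrt D/a$, the number $\gamma$ is a positive rational multiple of $\sqrt D$. Hence the coefficient of $\sqrt D$ in $k\al n^2+\gamma$ is positive for every $n$. So this number is irrational, and Lemma \ref{lem:obst} applies.
\end{proof}

\subsection{The generic case}

We combine a weak form of Scott's theorem on fractions with odd numerator and denominator \cite{Scott} with a density argument of Cassels \cite{Cassels}. Both are proved in a few lines below.

\begin{proof}[Proof of \textbf{A4} for almost all $\al$]
Let $\beta$ be irrational, with convergents $p_i/q_i$. By Fact \ref{f:cf}, the vectors $(p_i,q_i)$, $(p_{i+1},q_{i+1})$ and their sum represent all three non-zero classes of $\ZZ^2$ modulo $2$. Each of these three vectors $(m,N)$ satisfies $\abs{N\beta-m}\le2/q_{i+1}\le4/N$. So there are odd $m$ and arbitrarily large odd $N$ with $\abs{\beta-m/N}\le4/N^2$.

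For $0<c\le1$, let $Z_c$ be the set of irrationals $\beta$ such that $\abs{\beta-m/N}\ge c/N^2$ for all odd $m$ and odd $N>0$. By the previous paragraph, every $\beta\in Z_c$ is the centre of arbitrarily short intervals, of radius $5/N^2$, which contain an interval of radius $c/N^2$ disjoint from $Z_c$. Thus $Z_c$ contains none of its density points, and it is null by Fact \ref{f:leb}.

For almost all $\al$, then, $2\al$ is irrational and lies outside $\bigcup_{r\ge1}Z_{1/r}$. This gives odd $m_i$ and odd $N_i>0$ with $N_i(2N_i\al-m_i)\to0$, and irrationality forces $N_i\to\infty$. Apply Lemma \ref{lem:obst} with $k=2$ and $\gamma=0$, noting that $2\al n^2$ is either zero or irrational.
\end{proof}

\begin{remark*}
The choice $\gamma=0$ is considered and set aside at the end of \cite[\S1]{K}, on account of the representation $N_i=N_i+0$. That representation cannot occur, because $\al N_i^2\to\frac12\pmod1$.
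\end{remark*}

\section{Largeness of the sumset}\label{sec:pos}

We now prove the positive parts of Theorem A, in the following form.

\begin{theorem*}[\textbf{A1}--\textbf{A3}, restated]
There is a decreasing function $\e_\al(n)\to0$ such that, whenever $\e\ge\e_\al$, the set $\NN\setminus2\cA_\e$ is finite or its gaps tend to infinity. For uncountably many $\al$ it is finite for all $\e\ge\e_\al$.
\end{theorem*}

This gives \textbf{A1} and \textbf{A2} at once. For \textbf{A3}, take distinct $a,b\in\cA_\e$, which exist by \textbf{A1}. For large $N$, at least one of $N-a$ and $N-b$ lies in $2\cA_\e$.

For $0<\de<\frac12$ we write
$$\cE_\de=\NN\setminus2\cA_{4\de}.$$

\subsection{Reduction to a linear condition}\label{sec:one}

The first lemma is all that we need to know about the distribution of $\al n^2$.

\begin{lemma}\label{lem:move}
There is $H=H(\al,\de)$ such that for all $n\in\ZZ$ and $\theta\in\RR$ some integer $h\in[0,H]$ satisfies
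$$\fpa{\al(n+h)^2}\le\de,\qquad\fpa{\theta h}\le\de.$$
\end{lemma}

\begin{proof}
For $h\in\NN$, let $U_h$ be the open set of $(\beta,\lambda,\theta)\in\TT^3$ with $\fpa{\al h^2+\beta h+\lambda}<\de$ and $\fpa{\theta h}<\de$. These sets cover $\TT^3$ by Weyl's theorem (Fact \ref{f:weyl}). Indeed, if $\theta$ is irrational, then $(\al h^2+\beta h+\lambda,\theta h)$ is dense in $\TT^2$. If $\theta$ is rational, then the first coordinate is dense in $\TT$ as $h$ runs over the multiples of the denominator of $\theta$. By compactness, $U_0,\dots,U_H$ cover $\TT^3$ for some $H$. Now take $\beta=2n\al$ and $\lambda=n^2\al$.
\end{proof}

Put $N_0=\max(2H,1/\de)$. A statement close to the next one is deduced in \cite[\S2.1]{K} from the theorem of Green and Tao.

\begin{lemma}\label{lem:rat}
Let $N\in\cE_\de$ and $N\ge N_0$. Then $N$ is odd, and there are an even $k$ with $0<k\le1/\de$ and an odd $m$ such that
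\begin{equation}\label{eq:rat}
\abs{kN\al-m}\le\frac{1-2\de}{N}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:lin}
\fpa{jN\al}>2\de\qquad\text{whenever } 0\le j\le N \text{ and } j\equiv N\pmod 2.
\end{equation}
Suppose that this fails for some $j$. Apply Lemma \ref{lem:move} with $n=(N-j)/2$ and $\theta=2N\al$, and put $x=n+h\in[0,N]$. Then $\fpa{\al x^2}\le\de$, and
$$\al(N-x)^2=\al x^2+jN\al-\theta h$$
is within $4\de$ of an integer. So $N\in2\cA_{4\de}$, a contradiction.

Taking $j=0$ in \eqref{eq:lin} shows that $N$ is odd. By Dirichlet's theorem (Fact \ref{f:dir}) there are coprime $k,m$ with $1\le k\le1/\de$ such that $\eta=kN\al-m$ has $\abs\eta<\de$. Taking $j=k$ shows that $k$ is even, and so $m$ is odd. Changing the signs of $\al$ and $m$ if necessary, assume that $\eta>0$.

Let $j$ run through the elements of $[N]$ with $jm\equiv-1\pmod k$. They are odd, and $jN\al\equiv-(1-j\eta)/k\pmod1$. Hence \eqref{eq:lin} gives $\abs{1-j\eta}>2k\de$. The quantity $1-j\eta$ is positive for the first $j$, which is less than $k$. It then decreases in steps of $k\eta<k\de$, so it cannot jump over $[-2k\de,2k\de]$. Thus $1-j\eta>2k\de$ also for the last $j$, which exceeds $N-k$. It follows that $N\eta<j\eta+k\eta<1-k\de\le1-2\de$.
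\end{proof}

\subsection{Gaps between missing integers}\label{sec:gaps}

As in \cite[\S2.2]{K}, we compare two elements $N'>N\ge N_0$ of $\cE_\de$. If $k$ and $k'$ are the integers supplied by Lemma \ref{lem:rat}, then
\begin{equation}\label{eq:gap}
\fpa{kk'(N'-N)\al}\le\frac{k'}{N}+\frac{k}{N'}\le\frac{2}{\de N},\qquad 1\le kk'\le\de^{-2}.
\end{equation}
Since $\al$ is irrational, each value of $N'-N$ can occur for only finitely many $N$.

\begin{proof}[Proof of \textbf{A1} and \textbf{A3}]
By the last observation, we can choose integers $0<T_3<T_4<\cdots$ such that any elements $N<N'$ of $\cE_{1/r}$ with $N'\ge T_r$ satisfy $N'-N>r$. When $\cE_{1/r}$ is finite, we also take $T_r$ larger than all its elements. Put $\e_\al(n)=4/r$ for $T_r\le n<T_{r+1}$, and $\e_\al(n)=2$ for $n<T_3$. (Add $1/(n+1)$ to make this strictly decreasing.) If $\e\ge\e_\al$, then $\e\ge4/r$ on $[0,T_{r+1})$, and so
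\begin{equation}\label{eq:diag}
(\NN\setminus2\cA_\e)\cap[0,T_{r+1})\subset\cE_{1/r}.
\end{equation}
Hence, if $N<N'$ both lie outside $2\cA_\e$ and $T_r\le N'<T_{r+1}$, then $N'-N>r$.
\end{proof}

\subsection{The exceptional $\al$}\label{sec:exc}

If every $\cE_\de$ is finite, then \eqref{eq:diag} and the choice of $T_r$ show that $2\cA_\e$ contains all integers $N\ge T_3$ whenever $\e\ge\e_\al$. So \textbf{A2} follows from the next two statements. Let $\al=[0;a_1,a_2,\dots]$ have convergents $p_i/q_i$, and consider the condition
\begin{equation}\label{eq:cond}
a_i\to\infty,\text{ and each positive integer divides $q_iq_{i+1}$ for all large $i$.}
\end{equation}

\begin{lemma}
Uncountably many $\al$ satisfy \eqref{eq:cond}.
\end{lemma}

\begin{proof}
Given $a_1,\dots,a_i$, choose $a_{i+1}\ge i$ so that $q_{i+1}=a_{i+1}q_i+q_{i-1}$ is divisible by $\ell^i$ for each prime $\ell\le i$ not dividing $q_i$. By the Chinese remainder theorem there are infinitely many choices at every step, and so uncountably many $\al$ arise. A prime $\ell<i$ fails to divide one of $q_{i-1}$ and $q_i$, and therefore $\ell^{i-1}\mid q_iq_{i+1}$.
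\end{proof}

\begin{proposition}
If $\al$ satisfies \eqref{eq:cond}, then $\cE_\de$ is finite for every $\de$.
\end{proposition}

\begin{proof}
Suppose that $N\in\cE_\de$ is large, and take $k,m$ from Lemma \ref{lem:rat}. Put $g_i=\gcd(k,q_i)$ and $r_i=q_i/g_i$, so that $\de q_i\le r_i\le q_i$. Let $i$ be the largest index with $(1-\de)r_i\le N$. It tends to infinity with $N$, while $k\le1/\de$. We may therefore assume that $2k\mid q_iq_{i+1}$ and $a_{i+1}>\de^{-3}$. In particular $g_ig_{i+1}=k$, as $q_i$ and $q_{i+1}$ are coprime.

Consider the multiple of $g_i$ given by
$$\Delta=mq_i-kNp_i=q_i(m-kN\al)+kN(q_i\al-p_i).$$
If $\Delta=0$, then $q_i$ is even, so $p_i$ and $q_{i+1}$ are odd, as are $m$ and $N$. The same power of $2$ then exactly divides $q_iq_{i+1}$ and $k$, contrary to $2k\mid q_iq_{i+1}$. So $\Delta\neq0$, and \eqref{eq:rat} together with $\abs{q_i\al-p_i}<1/q_{i+1}$ gives
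$$1\le\frac{\abs\Delta}{g_i}\le(1-2\de)\frac{r_i}{N}+\frac{N}{r_{i+1}}.$$
By the choice of $i$, both terms on the right are at most $1-\de$. Hence both are at least $\de$. Multiplying them, we get
$$\de^2\le\frac{r_i}{r_{i+1}}\le\frac{q_i}{\de q_{i+1}}\le\frac1{\de a_{i+1}},$$
a contradiction.
\end{proof}

This completes the proof of Theorem A.

\subsection{Explicit rates}\label{sec:rates}

Only Lemma \ref{lem:move} was ineffective. A standard bilinear estimate gives a second proof, which does not use Weyl's theorem and which bounds $H$.

\begin{proof}[Second proof of Lemma \ref{lem:move}]
Put
$$L=\lceil\de^{-2}\rceil,\quad Y=100L^3,\quad \eta=\min_{1\le q\le2LY}\fpa{q\al},\quad X=\lceil25L^3/\eta\rceil.$$
We show that $H=X+Y$ works. The set $B_M=\{0\le x<M:\fpa{\theta x}\le\de/2\}$ has at least $\de M/2$ elements. Indeed, that many integers $x\in[0,M)$ have $\theta x$ in a common arc of length $\de/2$, and we may subtract the least of them from each.

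Suppose that $\fpa{\al(n+x+y)^2}>\de$ for all $x\in B_X$ and $y\in B_Y$. The Fej\'er kernel $\sum_{\abs l<L}(1-\abs l/L)e(lt)$ is at most $1/(4L\fpa t^2)$, and so at most $\frac14$ at all these points. Averaging it, we find $1\le l<L$ such that
$$\sigma=\EE_{x\in B_X}\EE_{y\in B_Y}\,e\big(l\al(n+x+y)^2\big)$$
has $\abs\sigma\ge1/(3L)$. Now apply Cauchy--Schwarz in $x$, extend the sum to $0\le x<X$, and separate $y=y'$ from $y\ne y'$:
$$\abs\sigma^2\le\frac2{\de X}\,\EE_{y,y'\in B_Y}\Big|\sum_{0\le x<X}e\big(2l\al(y-y')x\big)\Big|
\le\frac2{\de X}\Big(\frac{2X}{\de Y}+\frac1{2\eta}\Big)\le\frac2{25L^2}.$$
This is a contradiction, so some $h=x+y$ has the required properties.
\end{proof}

\begin{proposition}
Let $\tau\ge1$, and suppose that $\fpa{q\al}\gg q^{-\tau}$ for $q\ge1$. There is $C=C(\tau)$ such that, for $T\ge2$,
$$\abs{\cE_\de\cap[T]}\ll_{\al,\tau}\de^{-C}\,T^{1-1/\tau}\log T.$$
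\end{proposition}

\begin{proof}
The preceding proof gives $N_0\ll\de^{-C}$. Beyond $N_0$, \eqref{eq:gap} gives $N'-N\gg\de^3N^{1/\tau}$. So each interval $[M,2M]$ with $N_0\le M\le T$ contains $O(\de^{-3}T^{1-1/\tau})$ elements of $\cE_\de$.
\end{proof}

Taking $4\de=\min(1,\e(0),\dots,\e(T))$, we recover the following bounds from \cite{K} for $\abs{[T]\setminus2\cA_\e}$. It is $O(T^{1-c})$ with $c=c(\al)>0$ if $\al$ has finite irrationality measure and $\e(n)=n^{-o(1)}$. It is $O(\log T)$ if $\al$ is badly approximable (so $\tau=1$) and $\e$ is bounded away from $0$. It is $O((\log T)^{O(1)})$ in Erd\H{o}s's example.

\section{Polynomials of higher degree}\label{sec:hd}

\subsection{Generic polynomials give bases}

Item \textbf{B1} is the case $p_0=0$, $v(x)=x^d$ of the next result.

\begin{theorem}\label{thm:fam}
Let $p_0$ and $v$ be real polynomials with $d=\deg v\ge3$. For almost all $\al$, the polynomial $p=p_0+\al v$ has the following property. For every large $N$ there is $n\in[N]$ such that $\fpa{p(n)}$ and $\fpa{p(N-n)}$ are both at most $N^{-1/17}$.
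\end{theorem}

By Fubini's theorem, the property holds for almost all members of any finite-dimensional affine family in which two members differ by a polynomial of degree at least $3$. This covers all the families for which \cite[Theorem 3.1]{K} asserts that $\cA$ is generically a basis of order $2$.

We need a version of the Konyagin--Garaev bound for the additive energy of a convex sequence. The proof adapts Garaev's idea of counting nearby pairs of representations \cite{Garaev}; see also \cite{BHR}. Implied constants in this subsection may depend on $d$.

\begin{lemma}\label{lem:energy}
Let $P$ be a real polynomial with $2\le\deg P\le d$ whose leading coefficient has modulus at least $1$. Then $\abs{P(a)+P(b)-P(a')-P(b')}\le1$ has $O(N^{5/2})$ solutions in $[N]^4$.
\end{lemma}

\begin{proof}
Factorisation shows the following:
\begin{itemize}
\item[$(*)$] if $Q$ is non-constant, its leading coefficient has modulus at least $1$, and $\abs{Q(x)}\le1$, then $x$ is within distance $1$ of a complex root of $Q$.
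\end{itemize}
Cover $[N]$ by $O(\sqrt N)$ consecutive half-open intervals of length $\sqrt N$. For two such intervals $I,J$ and $t\in\ZZ$, let $r_{I,J}(t)$ count the pairs $(a,b)\in[N]^2\cap(I\times J)$ with $\lfloor P(a)+P(b)\rfloor=t$. Put $r=\sum_{I,J}r_{I,J}$. The number of solutions is at most $3\sum_tr(t)^2$.

Fix $t$. If $r_{I,J}(t)\ne0$, then the intervals $P(\overline I)$ and $[t,t+1]-P(\overline J)$ meet, so one contains an endpoint of the other. There are $O(\sqrt N)$ endpoints in all, and by $(*)$ each real number lies in $O(1)$ intervals of either kind. So only $O(\sqrt N)$ of the $r_{I,J}(t)$ are non-zero, and Cauchy--Schwarz gives
$$\sum_tr(t)^2\ll\sqrt N\sum_{t,I,J}r_{I,J}(t)^2.$$
The last sum is at most the number of integer solutions of
$$\abs{P(a+i)-P(a)+P(b+j)-P(b)}\le1,\qquad a,b\in[N],\quad\abs i,\abs j\le\sqrt N.$$
There are $N^2$ with $i=j=0$. If $i\ne0$, then by $(*)$ each triple $(i,j,b)$ leaves $O(1)$ choices of $a$. The case $j\ne0$ is symmetric. So the sum is $O(N^2)$.
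\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fam}]
Rescaling $\al$, assume that $v(x)=x^d+bx^{d-1}+\cdots$. Let $N$ be large, and put $\de=N^{-1/17}$. The function $f(t)=\max(0,1-\fpa t/\de)$ has non-negative Fourier coefficients with sum $1$, and $\hat f(0)=\de$. Hence
$$R(\al):=\sum_{n\in[N]}f(p(n))f(p(N-n))=\de^2N+\sum_{(k,l)\ne(0,0)}\hat f(k)\hat f(l)S_{k,l}(\al),$$
where
$$S_{k,l}(\al)=\sum_{n\in[N]}e\big(kp_0(n)+lp_0(N-n)\big)\,e\big(\al P_{k,l}(n)\big)$$
and $P_{k,l}(x)=kv(x)+lv(N-x)$. The coefficient of $x^d$ in $P_{k,l}$ is the integer $k+(-1)^dl$. If it vanishes, then $k\ne0$ and the coefficient of $x^{d-1}$ is $k(dN+2b)$. So Lemma \ref{lem:energy} applies to every $P_{k,l}$ with $(k,l)\ne(0,0)$.

Let $d\nu=(\sin\pi\al/\pi\al)^2\,d\al$. This probability measure has the same null sets as Lebesgue measure, and $\int e(\al t)\,d\nu=\max(0,1-\abs t)$. Expanding the fourth power, we obtain $\int\abs{S_{k,l}}^4d\nu\ll N^{5/2}$. Minkowski's inequality gives the same bound for $\int\abs{R-\de^2N}^4d\nu$. Therefore
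$$\nu\{\al:R(\al)=0\}\ll N^{5/2}(\de^2N)^{-4}=N^{-35/34}.$$
This is summable over $N$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Exceptional polynomials}

The remaining argument is that of \cite[\S3.2]{K}, phrased in terms of Baire category.

\begin{proof}[Proof of \textbf{B2}]
The irrationals $\al$ such that $\fpa{N\al-\frac12}<N^{-d}$ for infinitely many odd $N$ form a dense $G_\delta$ set, which therefore contains a Cantor set. For such $\al$ and $N$, and for $0\le n\le N$, we have $(N-n)^d-(-n)^d=NJ$ with $J$ odd and $\abs J\le N^{d-1}$. Thus
$$\fpa{\al n^d}+\fpa{\al(N-n)^d}\ge\fpa{JN\al}\ge\tfrac12-\tfrac1N.$$
If $\sup_n\e(n)<\frac14$ and $N$ is large, it follows that $N\notin2\cA$.
\end{proof}

\appendix
\section{Classical facts}\label{sec:app}

\begin{fact}[Continued fractions, \cite{Khinchin}]\label{f:cf}
Irrational numbers $\beta$ correspond bijectively to infinite continued fractions $[a_0;a_1,a_2,\dots]$. The convergents $p_i/q_i$ satisfy $q_{-1}=0$, $q_0=1$ and
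$$q_{i+1}=a_{i+1}q_i+q_{i-1},\qquad\abs{p_{i+1}q_i-p_iq_{i+1}}=1,\qquad\abs{q_i\beta-p_i}<1/q_{i+1}.$$
\end{fact}

\begin{fact}[Dirichlet]\label{f:dir}
For $\theta\in\RR$ and $0<\de<1$ there are coprime integers $k,m$ with $1\le k\le1/\de$ and $\abs{k\theta-m}<\de$.
\end{fact}

\begin{fact}[Pell's equation]\label{f:pell}
If the positive integer $D$ is not a square, then $x^2-Dy^2=1$ has a solution in positive integers.
\end{fact}

\begin{fact}[Weyl, \cite{Weyl}]\label{f:weyl}
Let $P_1,\dots,P_s$ be real polynomials. Suppose that every non-trivial integer combination of them has an irrational coefficient other than the constant term. Then $(P_1(h),\dots,P_s(h))_{h\in\NN}$ is equidistributed, and hence dense, in $\TT^s$.
\end{fact}

\begin{fact}[Lebesgue]\label{f:leb}
If $Z\subset\RR$ is measurable, then for almost all $\beta\in Z$ the proportion of $[\beta-r,\beta+r]$ occupied by $Z$ tends to $1$ as $r\to0$.
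\end{fact}

\end{document}
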